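\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{\bf General Black Rings in U(1)$^3$ Supergravity\\ and their Exact Cardy Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The entropy of the singly spinning dipole black rings of five-dimensional U(1)$^3$ supergravity is known to take the Cardy form near the extremal vanishing horizon (EVH) limit, where a BTZ throat appears. We show that the Cardy form is exact and does not depend on the explicit solution. It holds at any temperature for every stationary biaxisymmetric black ring with a regular inner horizon and three non-zero dipole charges $n_i$. The two angular momenta, the electric charges and any external distortion are arbitrary. The central charge is $c=6|n_1n_2n_3|/(\kappa_N\kappa_S)$, where $2\pi\kappa_{N,S}$ are the cone angles at the poles of the horizon. We prove that the same expression gives the Brown--Henneaux central charge of the EVH throat and the Kerr/CFT central charge of every extremal ring. The main step is a proof, based on the linear system of the SO(4,4) sigma model, of the entropy product formula which Castro and Rodriguez anticipated for the general nine-parameter ring.
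\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Many successful counts of black hole microstates, starting with \cite{SV}, rest on a two-dimensional conformal field theory. When the geometry has an AdS$_3$ throat, gravity itself supplies the central charge, and Cardy's formula returns the horizon area \cite{BH}. The Kerr/CFT correspondence \cite{KerrCFT} offers a chiral version of this argument for extremal horizons of finite size. Extremal vanishing horizon (EVH) black holes, whose area and temperature tend to zero together, develop AdS$_3$ throats and so connect the two settings \cite{EVH}.

Sadeghian and Yavartanoo \cite{SY} applied these ideas to the black rings of U(1)$^3$ supergravity with one angular momentum and three dipole charges. They found a BTZ throat in the static near-EVH limit. To leading order in this limit they showed that the entropy is given by Cardy's formula, that the first law becomes that of BTZ, and that the Brown--Henneaux and Kerr/CFT central charges agree.

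Other explicit solutions suggest that much more is true. The Maldacena--Strominger--Witten (MSW) central charge \cite{MSW} accounts for the entropy of supersymmetric rings \cite{CGMS} and of some non-supersymmetric extremal rings \cite{Emparan08}. For Emparan's ring \cite{Emparan04} with equal dipoles, the Cardy form persists away from extremality \cite{CZ,CMRT}. Golchin found in several examples that a conical defect divides the central charge by the cone factor \cite{Golchin}. These results are tied to the observation that the product of the inner and outer horizon entropies is independent of the mass \cite{Larsen97,CGP}. Castro and Rodriguez checked this on the known rings and, in line with Larsen's near-extremal prediction \cite{Larsen05}, anticipated a formula for the general nine-parameter ring \cite{CR}. To our knowledge that ring has not been constructed and the formula has not been proved.

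Solution-independent proofs of a product formula exist in simpler settings. Ansorg and Hennig gave one for four-dimensional Einstein--Maxwell theory by soliton methods \cite{AH}, and there are results for static black holes \cite{AS,GJN}. The property depends on the theory: in other theories the product need not be fixed by the charges alone \cite{GJN26}.

In this paper we treat all black rings of U(1)$^3$ supergravity at once. We assume $\mathbb{R}\times$U(1)$^2$ symmetry and a regular region between an outer and an inner horizon, and we impose no condition far from the ring. Let $S_\pm$, $T_\pm$ and $\Omega^\pm_\psi$ be the entropies, temperatures and angular velocities along the ring of the two horizons. We prove that
\be\label{main1}
S_+S_-=\frac{4\pi^2|\cI|}{\kappa_N\kappa_S}\,,\qquad\quad
\Omega^-_\psi-\Omega^+_\psi=T_\pm S_\pm\,\frac{n_1n_2n_3}{\cI}\,.
\ee
Here $\cI$ is the quartic polynomial \eqref{Iring} in the charges, $n_i$ are the dipole charges, and $2\pi\kappa_{N,S}$ are the cone angles on the two axes which meet the horizon. For $n_1n_2n_3\neq0$ it follows that
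\be\label{main2}
S_\pm=\frac{\pi^2}{3}\,c\,(T_L\pm T_R)\,,\qquad
c=\frac{6|n_1n_2n_3|}{\kappa_N\kappa_S}\,,\qquad
T_{L,R}=\frac{T_-\pm T_+}{|\Omega^-_\psi-\Omega^+_\psi|}\,.
\ee
The three ingredients of this formula are defined independently: $S_\pm$ by areas, $T_{L,R}$ by the horizon Killing vectors, and $c$ by fluxes and cone angles. We also prove that $c$ is the Kerr/CFT central charge of any extremal ring, and the Brown--Henneaux central charge of any axisymmetric warped AdS$_3\times$S$^2$ throat. The entropy and central charge matchings of \cite{SY} are the leading low-temperature terms of these identities on one family.

We borrow from \cite{AH} the idea of integrating a linear system between the two horizons. The implementation is different. We use a single value of the spectral parameter and follow the light ray from the north pole of the outer horizon to the south pole of the inner one.

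Section 2 defines the solutions and their charges. Section 3 proves \eqref{main1} and its extremal version, and section 4 deals with EVH throats. We discuss the first law in section 5 and the dual CFT in section 6. Appendix A checks the results on the rings of \cite{SY}, and appendix B contains a lemma on Fuchsian equations.

\section{General black rings in five-dimensional U(1)$^3$ supergravity}

The bosonic fields are the metric, three gauge fields with $F_i=dA_i$, and three scalars with $X_1X_2X_3=1$. Their action is
\be\label{action}
\frac{1}{16\pi G_5}\int\Big(R*1-\frac12\sum_{i=1}^3X_i^{-2}\big(*dX_i\wedge dX_i+*F_i\wedge F_i\big)+F_1\wedge F_2\wedge A_3\Big).
\ee
We set $G_5=\pi/4$. In these units the charges defined below count M2 and M5 branes, and the entropy is the area divided by $\pi$.

\subsection{The geometry between the horizons}

We consider solutions with commuting Killing vectors $\partial_t,\partial_\psi,\partial_\phi$, where both angles have period $2\pi$. The field equations make $\rho$, the square root of the modulus of the determinant of the Killing metric, harmonic on the orbit space. This leads to the usual Weyl--Papapetrou form, which in coordinates of Boyer--Lindquist type reads
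\begin{align}
ds^2&=f^2(d\psi+\cA^0)^2+\frac1f\left[-\frac{\Delta}{w}dt^2+\frac{\Sigma^2}{w}\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+w\sin^2\!\theta\,(d\phi-\omega dt)^2\right],\nonumber\\
A_i&=a_i(d\psi+\cA^0)+\cA^i,\qquad \cA^\Lambda=\zeta^\Lambda(d\phi-\omega dt)-\Phi^\Lambda dt,\qquad \Delta=r^2-m^2. \label{ansatz}
\end{align}
Here $\Lambda=0,1,2,3$, the constant $m$ is positive, and all functions depend on $r$ and $\theta$. The outer and inner horizons are at $r=m$ and $r=-m$. The north and south axes are at $\theta=0$ and $\theta=\pi$.

By a solution with \emph{regular outer and inner horizons} we mean one of the form \eqref{ansatz} with the following properties.
\begin{enumerate}
\item[(i)] All the functions are smooth in $(r,\cos\theta)\in[-m,m]\times[-1,1]$, and $f,w,\Sigma,X_i$ are positive there.
\item[(ii)] The functions $\omega$, $\Phi^\Lambda$ and $\Sigma$ are constant on each horizon.
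\item[(iii)] The functions $\zeta^\Lambda$ and $w/\Sigma$ are constant on each axis.
\end{enumerate}
These are the standard conditions for Killing horizons and for axes with at most a conical defect; compare \cite{AH}. Since they involve only $|r|\le m$, the ring may be distorted by other black holes or by external fields.

We label horizon values by $\pm$ and axis values by $N,S$. The horizons are generated by $\xi_\pm=\partial_t+\Omega_\psi^\pm\partial_\psi+\Omega_\phi^\pm\partial_\phi$, with $\Omega^\pm_\psi=\Phi^0_\pm$ and $\Omega^\pm_\phi=\omega_\pm$. From \eqref{ansatz} we read off
\be\label{thermo}
S_\pm=8\pi\Sigma_\pm,\qquad T_\pm=\frac{m}{2\pi\Sigma_\pm},\qquad T_\pm S_\pm=4m,\qquad \kappa_{N,S}=\frac{w}{\Sigma}\Big|_{N,S}.
\ee
A balanced solution has $\kappa_N=\kappa_S=1$. For a black ring $\partial_\phi$ vanishes on both axes, so that $\zeta^0_N=\zeta^0_S=0$.

\subsection{The SO(4,4) sigma model}

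Reduction on $\psi$ and $\phi$ gives three-dimensional gravity coupled to a sigma model with target SO(4,4)/(SO(4)$\times$SO(4)) \cite{BMG,coset}. We need this known result in an explicit form.

For a one-form $\alpha=\alpha_rdr+\alpha_\theta d\theta$ put $\star\alpha=\sin\theta\,(\Delta^{-1}\alpha_\theta\,dr-\alpha_r\,d\theta)$. Let $\cE^\Lambda=d\Phi^\Lambda+\zeta^\Lambda d\omega$ and $W=w\sin^2\theta$. The field equations of $\Phi^\Lambda$ and $\omega$ are solved by potentials $\chi_\Lambda$ and $\sigma$ such that
\begin{align}
D\chi_i&\equiv d\chi_i+a_jd\zeta^k+a_kd\zeta^j+a_ja_kd\zeta^0=fX_i^{-2}w\star(\cE^i+a_i\cE^0),\nonumber\\
D\chi_0&\equiv d\chi_0-\sum_i\big(a_id\chi_i+a_ja_kd\zeta^i\big)-a_1a_2a_3d\zeta^0=f^3w\star\cE^0,\label{dual}\\
\cT&\equiv d\sigma+\frac12\sum_\Lambda\big(\chi_\Lambda d\zeta^\Lambda-\zeta^\Lambda d\chi_\Lambda\big)=wW\star d\omega .\nonumber
\end{align}
Here $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The sign of the Chern--Simons contributions fixes our orientation, and the opposite choice is equivalent to $A_i\to-A_i$.

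We use $8\times8$ matrices in blocks of sizes $(2,4,2)$. Let $\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\gamma_4=\varepsilon\otimes\varepsilon$, and define
\be
\gamma=\begin{pmatrix}0&0&1\\0&\gamma_4&0\\1&0&0\end{pmatrix},\quad
H=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix},\quad
N(Z,\sigma)=\begin{pmatrix}0&Z&\sigma\varepsilon\\0&0&-\gamma_4Z^T\\0&0&0\end{pmatrix}.
\ee
The matrices $H$ and $N$ lie in the algebra so(4,4) which preserves $\gamma$. The fields are arranged as
\be
Z=\begin{pmatrix}-\chi_0&\chi_2&\chi_1&\zeta^3\\ \chi_3&\zeta^1&\zeta^2&\zeta^0\end{pmatrix},\qquad
g_i=\frac{1}{\sqrt{y_i}}\begin{pmatrix}1&a_i\\0&y_i\end{pmatrix},\qquad y_i=fX_i ,
\ee
and the coset representative is
\be
\cV=W^{-H/2}\,g\;\cU(Z,\sigma),\qquad g={\rm diag}\big(g_3,\,(g_1\otimes g_2)^{-T},\,g_3^{-T}\big),\qquad \cU=\exp N .
\ee
The upper right block of $\cU$ is $\sigma\varepsilon-\frac12Z\gamma_4Z^T$, and $d\cU\,\cU^{-1}=N(dZ,\cT)$.

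Split $d\cV\,\cV^{-1}=\cQ+P$ into its antisymmetric and symmetric parts, both of which lie in so(4,4). The three-dimensional Lagrangian is $R-\frac12\tr P^2$, with
\be\label{target}
\tr P^2=\frac{dW^2+\cT^2}{W^2}+\sum_i\frac{dy_i^2+da_i^2}{y_i^2}+\frac{1}{W}\big|g_3\,dZ\,(g_1\otimes g_2)^T\big|^2 .
\ee
The entries of the last matrix are $f^{3/2}d\zeta^0$, $f^{1/2}X_i^{-1}(d\zeta^i+a_id\zeta^0)$, $f^{-1/2}X_iD\chi_i$ and $-f^{-3/2}D\chi_0$. Their squares are the kinetic terms obtained from \eqref{action}, which fixes all normalisations. The sigma model equation is
\be\label{eom}
\partial_r\big(\Delta\sin\theta\;\cV^{-1}P_r\cV\big)+\partial_\theta\big(\sin\theta\;\cV^{-1}P_\theta\cV\big)=0 .
\ee

We shall need five of the conserved currents. Let $N_\Lambda=\partial N/\partial\chi_\Lambda$ and $N_\sigma=\partial N/\partial\sigma$. Right multiplication of $\cV$ by $\exp N_\Lambda$ generates a vector field on the target on which $d\chi_\Lambda$ takes the value $1$ and $\cT$ takes the value $-\zeta^\Lambda$. The matrix $N_\sigma$ generates $\partial_\sigma$. Contracting these vectors with \eqref{target} and using \eqref{dual} gives
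\be\label{currents}
\sin^2\!\theta\,\tr\big(N_\Lambda\cV^{-1}P\cV\big)=\star\, d\Phi^\Lambda,\qquad
\sin^2\!\theta\,\tr\big(N_\sigma\cV^{-1}P\cV\big)=\star\, d\omega .
\ee

\subsection{Charges and the quartic invariant}

By (i) and (ii), $\cE^\Lambda_\theta$ and $\partial_\theta\omega$ are smooth multiples of $\Delta\sin\theta$. Together with (iii) and \eqref{dual}, this shows that $dZ$ and $\cT/\sin^2\theta$ both have the form
\be\label{falloff}
(\text{smooth})\,\sin\theta\,d\theta+(\text{smooth})\,\sin^2\!\theta\,dr .
\ee
In particular $Z$ and $\sigma$ are constant on each axis. A gauge transformation and a choice of integration constants make them vanish on the north axis. Their values on the south axis are then the charges of the horizon,
\be
\zeta^i_S=n_i,\qquad \chi_{i\,S}=Q_i,\qquad \chi_{0\,S}=J_\psi,\qquad \sigma_S=j,\qquad \zeta^0_S=p .
\ee
For a ring $p=0$, and $n_i=\frac1{2\pi}\int_{S^2}F_i$ are the dipole charges. The $Q_i$ are the electric Page charges, $J_\psi$ is the conserved angular momentum along the ring, and $j$ is the spin on the S$^2$.

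Let $\cU_N=1$ and $\cU_S=\cU(Z_S,j)$. We define $\cI$ as the determinant of the upper right block of $\cU_S$. The corresponding block of $\cU_S^{-1}$ is its transpose and has the same determinant. Explicitly,
\be\label{Igen}
\cI=j^2+(n_3J_\psi+Q_1Q_2)(n_1n_2-pQ_3)-\tfrac14\big(pJ_\psi+n_1Q_1+n_2Q_2-n_3Q_3\big)^2 .
\ee
This is the quartic distance of \cite{GKN} between the two axes. For a ring it reduces to
\be\label{Iring}
\cI=j^2+n_1n_2n_3\,J_\psi-\frac14\sum_i(n_iQ_i)^2+\frac12\sum_{i<k}n_iQ_i\,n_kQ_k .
\ee

We record two consequences of \eqref{falloff}. Let $s$ be the value of $\theta$ or $\pi-\theta$ near the axis $A=N,S$. Then $\cU\,\cU_A^{-1}=\cU(O(s^2),O(s^4))$, and hence
\be\label{axis}
\cV\,\cU_A^{-1}=g\,\big(1+O(s)\big)\,W^{-H/2}
\ee
uniformly in $r$. Next, put $r=m\cos\tau$. Then
\be\label{split}
\begin{gathered}
d\cV\,\cV^{-1}=-H\cot\theta\,d\theta+\cB,\\
\cB=-\tfrac12H\,d\log w+dg\,g^{-1}+g\,N\big(W^{-1/2}dZ,\,W^{-1}\cT\big)\,g^{-1},
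\end{gathered}
\ee
where $\cB$ is smooth on the closed square $0\le\tau,\theta\le\pi$. In particular $\cQ$ is smooth there. The last term of $\cB_\tau$ vanishes on the axes.

\subsubsection*{Asymptotic charges}

For an isolated asymptotically flat ring the horizon charges can be measured at infinity. Take the north axis to be the disc inside the ring, and choose the gauge $a_i=0$ on the axis of $\partial_\psi$, which joins the centre of the disc to infinity.

The one-forms $D\chi_i$, $D\chi_0$ and $\cT+\zeta^0D\chi_0$ are the Gauss and Komar integrands, integrated over $\psi$ and $\phi$. They vanish along the axis of $\partial_\psi$, so $\chi_\Lambda=\sigma=0$ there. At infinity $a_i\to0$, $\zeta^0\to0$ and $\zeta^i\to n_i$, and the three forms become $d\chi_i$, $d\chi_0$ and $d\sigma-\frac12\sum_in_id\chi_i$. Thus $Q_i$ and $J_\psi$ are the asymptotic charges, while the asymptotic angular momentum $J_\phi$ obeys
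\be\label{jJ}
j=J_\phi+\frac12\sum_in_iQ_i .
\ee
The polynomial \eqref{Iring} is the one proposed in eq.~(14) of \cite{CR}, provided that the spin appearing there is read as $j$.

\section{Relating the inner and outer horizons}

\subsection{Angular velocities}

Since $\Delta$ vanishes at $r=\pm m$, equation \eqref{eom} shows that the so(4,4) matrix
\be
K=\int_{-m}^m dr\,\sin\theta\;\cV^{-1}P_\theta\cV
\ee
does not depend on $\theta$. Writing $[X]=X_--X_+$ for the difference between the horizons, we obtain from \eqref{currents}
\be\label{Kcomp}
\tr(N_\Lambda K)=[\Phi^\Lambda],\qquad \tr(N_\sigma K)=[\Omega_\phi].
\ee

We now compute $K$ on the axes. Near $\theta=0$, equations \eqref{axis} and \eqref{split} give
\be
\sin\theta\;\cV^{-1}P_\theta\cV=W^{H/2}\big(-H+O(\theta)\big)W^{-H/2}.
\ee
As $\theta\to0$, the blocks on and above the diagonal tend to those of $-H$. The same argument applies at $\theta=\pi$, where $\cos\theta$ has the opposite sign. Therefore
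\be
K=2m(-H+L),\qquad \cU_SK\,\cU_S^{-1}=2m(H+L'),
\ee
with $L$ and $L'$ strictly block lower triangular.

It follows that $K$ is diagonalisable, with eigenvalues $2m,0,-2m$ of multiplicities $2,4,2$. Let $e_1,\dots,e_8$ be the standard basis. The columns of the $8\times2$ matrix $E_N=(e_7,e_8)$ span the eigenspace of $2m$, and the columns of $E_S=\cU_S^{-1}E_N$ span the eigenspace of $-2m$.

Two eigenspaces of an element of so(4,4) are $\gamma$-orthogonal unless their eigenvalues add up to zero. So $\gamma$ pairs these two planes non-degenerately, which means that
\be
\cI=\det\big(E_N^T\gamma E_S\big)\neq0 .
\ee
Moreover $K=2m(\Pi^\dagger-\Pi)$, where $\Pi=E_S(E_N^T\gamma E_S)^{-1}E_N^T\gamma$ is the spectral projector for the eigenvalue $-2m$ and $\Pi^\dagger$ is its $\gamma$-adjoint. For any $Y\in{\rm so}(4,4)$ we then have
\be
\tr(YK)=-4m\tr(Y\Pi)=4m\,\frac{d}{dx}\log\big|\det\big(E_N^T\gamma\,e^{-xY}E_S\big)\big|\,\Big|_{x=0}.
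\ee
Take $Y=\cU_S^{-1}\delta\cU_S$ for an arbitrary variation of the ring charges, that is
\[
Y=N\Big(\delta Z_S,\;\delta j+\tfrac12\sum_i(n_i\delta Q_i-Q_i\delta n_i)\Big).
\]
Using \eqref{Kcomp} we find
\be\label{gradient}
4m\,\delta\log|\cI|=[\Omega_\psi]\,\delta J_\psi+[\Omega_\phi]\,\delta J_\phi+\sum_i\big[\Phi^i+n_i\Omega_\phi\big]\,\delta Q_i+\sum_i\Xi_i\,\delta n_i ,
\ee
where $J_\phi$ is defined by \eqref{jJ} and $\Xi_i=\tr(K\,\partial N/\partial\zeta^i)$. The coefficient of $\delta J_\psi$ gives
\be\label{dOmega}
\Omega^-_\psi-\Omega^+_\psi=\frac{4m\,n_1n_2n_3}{\cI}\,.
\ee
By \eqref{thermo}, this is the second relation in \eqref{main1}. It also shows that the two horizons rotate along the ring at the same rate exactly when a dipole charge vanishes.

\subsection{The entropy product}

To compare the two areas we use the integrability of \eqref{eom}. We construct two solutions of the associated linear system. Their pairing is constant, and we evaluate it once at each horizon.

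\subsubsection{The linear system}

Introduce the null coordinates $u=\frac12(\theta+\tau)$ and $v=\frac12(\theta-\tau)$, so that $\rho=m\sin\tau\sin\theta=m(\sin^2u-\sin^2v)$. Let $\nabla=d-[\cQ,\,\cdot\,]$. Equation \eqref{eom} and the symmetric part of the Maurer--Cartan identity give
\be\label{null}
\nabla_uP_v=\nabla_vP_u=-\frac{1}{2\rho}\big(\partial_u\rho\,P_v+\partial_v\rho\,P_u\big).
\ee
Consider the system
\be\label{lax}
d\Psi=\cL\,\Psi,\qquad \cL=\cQ+\lambda P_u\,du+\lambda^{-1}P_v\,dv,\qquad \lambda=\frac{\sin v}{\sin u}\,.
\ee
This is the standard linear system \cite{Lax}, with the spectral parameter placed at an endpoint of the horizon rod.

The connection $\cL$ is flat. The antisymmetric part of its curvature does not involve $\lambda$ and vanishes by the Maurer--Cartan identity. The symmetric part is $\nabla_u(\lambda^{-1}P_v)-\nabla_v(\lambda P_u)$. It vanishes by \eqref{null}, because
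\be
\partial_u\lambda^{-1}=(\lambda^{-1}-\lambda)\frac{\partial_u\rho}{2\rho},\qquad
\partial_v\lambda=-(\lambda^{-1}-\lambda)\frac{\partial_v\rho}{2\rho}.
\ee

We work in the triangle $0\le\tau<\theta<\pi$, where $\cL$ is smooth. Its sides are the outer horizon $\tau=0$, the south axis $\theta=\pi$, and the null diagonal $v=0$. Its vertex $(\tau,\theta)=(\pi,\pi)$ lies on the inner horizon. On the first two sides $\lambda=1$.

We let $\Psi$ take values in $\Lambda^2\mathbb{R}^8$. On this space the largest and smallest eigenvalues of $H$ are $\pm2$. They are simple, with eigenvectors
\be
e_+=e_1\wedge e_2,\qquad e_-=e_7\wedge e_8 ,
\ee
both of which are fixed by $g$. We write $|\cdot|$ for the Euclidean norm and $\langle\,,\rangle$ for the invariant pairing induced by $\gamma$. Then
\be\label{pairings}
\langle e_+,e_-\rangle=1,\qquad \langle e_-,\cU_S^{\pm1}e_-\rangle=\cI .
\ee
Since $\cL$ takes values in so(4,4), the pairing of any two solutions of \eqref{lax} is constant.

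The connection has simple poles on the south axis and on the diagonal. At each of them we select the solution which decays fastest. Appendix B gives its existence, its uniqueness and its continuous dependence on parameters. It also shows that we need only solve the tangential equation for the leading coefficient. Each solution then extends to the whole triangle by flatness.

\subsubsection{The two decaying solutions}

At the south axis, with $s=\pi-\theta$, the residue of $\cL$ is $-H$. Its top eigenvector is $e_-$. The tangential component of $\cL$ is
\be
\cL_\tau=\cQ_\tau+\frac{(1-\cos\tau\cos\theta)P_\tau-\sin\tau\sin\theta\,P_\theta}{\cos\tau-\cos\theta}\,,
\ee
which tends to $\cB_\tau-H\tan(\tau/2)$ as $\theta\to\pi$. By \eqref{split}, this limit multiplies $e_-$ by $\partial_\tau\log w+2\tan(\tau/2)$. Hence there is a solution $\Psi_S$ of \eqref{lax} with
\be\label{PsiS}
\lim_{\theta\to\pi}\frac{\Psi_S}{(\pi-\theta)^2}=\frac{w(\tau,\pi)}{\cos^4(\tau/2)}\;e_-,\qquad 0\le\tau<\pi .
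\ee
Here and below the arguments of $w$ are $(\tau,\theta)$.

On the diagonal we have $\tau=\theta=u$, and the residue of $\cL$ is the symmetric matrix $R(u)=\sin u\,P_v|_{v=0}$. By \eqref{split} it extends smoothly to $0\le u\le\pi$, with $R(0)=-H$ and $R(\pi)=H$. Since $\partial_v\rho=0$ on the diagonal, \eqref{null} reduces there to
\be
\frac{dR}{du}=[\cQ_u,R].
\ee
The residue is therefore only rotated as it is carried from one horizon to the other.

Define $e(u)$ by $de/du=\cQ_ue$ and $e(0)=e_-$. Then $Re=2e$ and $|e|=1$ for all $u$, so that
\be
e(\pi)=\pm e_+ .
\ee
On the diagonal $\cL_u=\cQ_u$, so $e(u)$ solves the tangential equation. Hence there is a solution $\Psi_D$ of \eqref{lax} with
\be\label{PsiD}
\lim_{v\to0}\frac{\Psi_D}{v^2}=e(u),\qquad 0<u<\pi .
\ee

\subsubsection{The pairing on the outer horizon}

On $\tau=0$ we have $\cL=d\cV\,\cV^{-1}$, so each solution is $\cV$ times a constant vector. By \eqref{axis}, $\cV\,\cU_A^{-1}e_-=W(e_-+O(s))$ near the axis $A$. Comparison with \eqref{PsiS} gives
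\be\label{Shor}
\Psi_S|_{\tau=0}=\cV\,\cU_S^{-1}e_- .
\ee

To find $\Psi_D$ on the horizon we pass the vertex $(0,0)$ along segments of small constant $u$. Put $v=su$ with $0\le s\le1$. The equation becomes $s\partial_s\Psi=v\cL_v\Psi$. By \eqref{split}, $v\cL_v$ is smooth in $(s,u)$ up to $u=0$, where it equals $-H/(1+s)$. The normalisation \eqref{PsiD} and continuity in $u$ then give
\be
\lim_{u\to0}u^{-2}\Psi_D=\Big(\frac{s}{1+s}\Big)^2e_- .
\ee
The horizon is at $s=1$, where $u=\theta/2$. Thus $\theta^{-2}\Psi_D\to e_-/16$ as $\theta\to0$ along the horizon. Uniqueness of the decaying solution implies
\be\label{Dhor}
\Psi_D|_{\tau=0}=\frac{\cV e_-}{16\,w(0,0)}\,.
\ee
From \eqref{pairings}, \eqref{Shor} and \eqref{Dhor},
\be\label{pairout}
\langle\Psi_D,\Psi_S\rangle=\frac{\cI}{16\,w(0,0)}\,.
\ee

\subsubsection{The pairing at the inner horizon}

Near the vertex $(\pi,\pi)$ we use the segments $\tau=\pi-\delta$, $\theta=\tau+s\delta$, with $0\le s\le1$ and $\delta$ small. They join the diagonal to the south axis. On them
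\be
v=\frac{s\delta}{2},\qquad \pi-\theta=(1-s)\delta,\qquad \lambda=\frac{\sin(s\delta/2)}{\sin(\delta-s\delta/2)} .
\ee
The equation is $\partial_s\Psi=\delta\,\cL_\theta\Psi$, where $\cL_\theta=\cQ_\theta+\frac12(\lambda+\lambda^{-1})P_\theta+\frac12(\lambda-\lambda^{-1})P_\tau$. By \eqref{split}, $s(1-s)\,\delta\,\cL_\theta$ is smooth in $(s,\delta)$ up to $\delta=0$, and
\be
\lim_{\delta\to0}\delta\,\cL_\theta=\frac{H}{2(1-s)}\Big(\frac{s}{2-s}+\frac{2-s}{s}\Big)=H\,\partial_s\log\beta,\qquad \beta=\frac{s(2-s)}{1-s}\,.
\ee
The limiting equation has the solutions $\beta^{\pm2}e_\pm$. We impose \eqref{PsiD} at $s=0$ and \eqref{PsiS} at $s=1$. Continuity in $\delta$ gives, for $0<s<1$,
\be
\lim_{\delta\to0}\delta^{-2}\Psi_D=\pm\frac{\beta^2}{16}\,e_+,\qquad
\lim_{\delta\to0}\delta^{2}\Psi_S=\frac{16\,w(\pi,\pi)}{\beta^2}\,e_- .
\ee
Therefore $\langle\Psi_D,\Psi_S\rangle=\pm w(\pi,\pi)$. Comparing with \eqref{pairout} we conclude that
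\be
16\,w(0,0)\,w(\pi,\pi)=|\cI| .
\ee
By \eqref{thermo}, $w(0,0)=\kappa_NS_+/8\pi$ and $w(\pi,\pi)=\kappa_SS_-/8\pi$. We have proved
\be\label{product}
S_+S_-=\frac{4\pi^2|\cI|}{\kappa_N\kappa_S}\,,
\ee
which is the first relation in \eqref{main1}.

The proof of \eqref{product} did not use $p=0$. With \eqref{Igen}, it also covers distorted black holes with spherical or lens space horizons. For instance, $p=1$ and $n_i=0$ give $|\cI|=|J_1J_2+Q_1Q_2Q_3|$ with $J_{1,2}=\frac12J_\psi\pm j$. This is the known result for the three-charge black hole \cite{CGP}.

\subsection{Extremal rings and the Kerr/CFT central charge}

An extremal ring need not be given as a limit of non-extremal ones, so we treat it separately. Its near horizon geometry has SO(2,1)$\times$U(1)$^2$ symmetry \cite{KLR}. Choose $\theta$ so that the orbit space metric is conformal to $dr^2/r^2+d\theta^2$. Then $\rho$ is $r$ times a function of $\theta$, and harmonicity makes this function proportional to $\sin\theta$. The geometry is thus \eqref{ansatz} with $m=0$, constant $\Sigma=S/8\pi$, and
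\be
\Phi^0=-k^\psi r/\Sigma,\qquad \omega=-k^\phi r/\Sigma,\qquad \Phi^i\propto r .
\ee
The constants $k^\psi,k^\phi$ describe the fibration of the two circles over the unit AdS$_2$. The matrix $\cV$ depends only on $\theta$ and traces a geodesic in the target, as in \cite{KL}.

By \eqref{eom}, $K_0=\sin\theta\,\cV^{-1}P_\theta\cV$ is constant. The argument of section 3.1 applies with $K_0$ in place of $K/2m$. It gives $\cI\ne0$ and
\be\label{kpsi}
K_0e_-=2e_-,\qquad \frac{k^\psi}{\Sigma}=\tr(N_0K_0)=\frac{2n_1n_2n_3}{\cI}\,.
\ee
The first equation implies $\partial_\theta\log|\cV e_-|=2/\sin\theta$, so that $|\cV e_-|=4w_N\tan^2(\theta/2)$. On the other hand, \eqref{axis} and \eqref{pairings} give $W|\cV e_-|\to|\cI|$ at the south pole. Hence $16w_Nw_S=|\cI|$, or
\be\label{Sext}
S=2\pi\sqrt{\frac{|\cI|}{\kappa_N\kappa_S}}\,.
\ee
For smooth horizons, entropy formulae of this type are familiar from rotating attractors \cite{attractors}.

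The Kerr/CFT temperature and central charge associated with $\partial_\psi$ are $T_L=1/(2\pi|k^\psi|)$ and $c_\psi=6|k^\psi|S/\pi$ \cite{KerrCFT,CCLP}. As in \cite{SY,Golchin}, we use the same expressions when there are conical defects. Equations \eqref{kpsi} and \eqref{Sext} give
\be\label{cKerr}
c_\psi=\frac{3S^2}{2\pi^2}\,\frac{|n_1n_2n_3|}{|\cI|}=\frac{6|n_1n_2n_3|}{\kappa_N\kappa_S}\,,
\ee
whatever the values of the spins and the electric charges.

The supersymmetric ring tests the dependence on the electric charges. In the notation of \cite{CGMS}, with $p^i=-n_i$, $q_i=Q_i$ and $D=p^1p^2p^3$, it has $J_\phi=\frac12(\sum_ip^iq_i-D)$. Then \eqref{jJ} gives $j=-D/2$, and \eqref{Sext} becomes eq.~(2) of \cite{CGMS}. The term $D^2/4$ in that formula is our $j^2$.

\section{The EVH limit and the AdS$_3$ throat}

When the S$^1$ of a ring pinches off in an EVH limit, the throat is a warped product of a locally AdS$_3$ space and a two-sphere \cite{EVH,SY}. Such solutions were classified in \cite{SSY}. We can obtain their central charge without using their explicit form.

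Consider any SO(2,2)$\times$U(1) invariant solution whose internal space is a two-sphere, with at most conical singularities at the poles. It can be written as
\be\label{throat}
ds^2=e^{2B}\Big(ds_3^2+\frac14d\theta^2\Big)+e^{-4B}\,Y^2d\phi^2,\qquad A_i=\zeta^id\phi ,
\ee
where $ds_3^2$ is locally AdS$_3$ of unit radius, and $B,Y,\zeta^i,X_i$ are functions of $\theta$. The field equations are local, so we may take $ds_3^2$ to be a BTZ black hole with radii $R_+>R_->0$,
\be
\begin{gathered}
ds_3^2=-F\,dt^2+\frac{dR^2}{F}+R^2\Big(d\psi-\frac{R_+R_-}{R^2}dt\Big)^2,\\
F=\frac{(R^2-R_+^2)(R^2-R_-^2)}{R^2}\,.
\end{gathered}
\ee

Put $2R^2=R_+^2+R_-^2+(R_+^2-R_-^2)\cos\tau$. The orbit space metric is then conformal to $-d\tau^2+d\theta^2$, and $\rho=\frac12(R_+^2-R_-^2)\,Y\sin\tau$. Since $\rho$ is harmonic, $Y=Y_0\sin\theta$ with $0\le\theta\le\pi$. The solution now has the form \eqref{ansatz} and satisfies (i)--(iii), with
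\be
\begin{gathered}
r=Y_0\Big(R^2-\frac{R_+^2+R_-^2}{2}\Big),\qquad f=e^BR,\qquad w=Y_0^2e^{-3B}R,\\
\Sigma=\frac{Y_0R}{2},\qquad \Phi^0=\frac{R_+R_-}{R^2},\qquad \omega=\zeta^0=\Phi^i=a_i=0 .
\end{gathered}
\ee
Equations \eqref{thermo} and \eqref{dual} give $S_\pm=4\pi Y_0R_\pm$, $J_\psi=2Y_0R_+R_-$ and $j=Q_i=0$. The product formula \eqref{product} therefore states that
\be
2Y_0=\frac{|n_1n_2n_3|}{\kappa_N\kappa_S}\,.
\ee

Reducing the Einstein--Hilbert term on the sphere in \eqref{throat} gives
\be
\frac1{G_3}=\frac{1}{G_5}\int\frac{Y}{2}\,d\theta\,d\phi=8Y_0 .
\ee
The Brown--Henneaux central charge of the throat is thus
\be\label{cBH}
c_{\rm BH}=\frac{3}{2G_3}=\frac{6|n_1n_2n_3|}{\kappa_N\kappa_S}\,.
\ee
In particular, such a throat exists only if all three dipole charges are non-zero. The stationary EVH branch of \cite{SY} is of a different kind. There the dipoles vanish, the circle that pinches lies in the S$^2$, and the warp factor has a zero.

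\section{First law analysis}

\subsection{Outer vs.\ inner horizon}

Consider any family of rings with regular outer and inner horizons. By \eqref{thermo}, $T_+\delta S_++T_-\delta S_-=4m\,\delta\log(S_+S_-)$. Inserting \eqref{product} and \eqref{gradient} we obtain
\begin{align}
T_+\delta S_++T_-\delta S_-={}&[\Omega_\psi]\,\delta J_\psi+[\Omega_\phi]\,\delta J_\phi+\sum_i[\hat\Phi^i]\,\delta Q_i\nonumber\\
&+\sum_i\Xi_i\,\delta n_i-4m\,\delta\log(\kappa_N\kappa_S).\label{difflaw}
\end{align}
Here $\hat\Phi^i=\Phi^i+n_i\Omega_\phi$ is the electrostatic potential in the gauge which is regular on the south axis. No definition of mass enters \eqref{difflaw}.

Suppose now that the outer horizon obeys a first law
\be\label{outerlaw}
\delta M=T_+\delta S_++\Omega^+_\psi\delta J_\psi+\Omega^+_\phi\delta J_\phi+\sum_i\hat\Phi^i_+\delta Q_i+\cdots,
\ee
where the dots stand for the work done by dipoles, defects and external sources. Subtracting \eqref{difflaw} gives the same law with $T_+\delta S_+$ replaced by $-T_-\delta S_-$, and with the angular velocities and electrostatic potentials of the inner horizon. The dipole and defect terms change by the second line of \eqref{difflaw}. So the first law of inner mechanics proposed in \cite{CR} follows from the outer first law.

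\subsection{5d vs.\ 3d}

Assume that $n_1n_2n_3\neq0$ and define $c$ as in \eqref{main2}. To the ring we associate the BTZ parameters
\be
R_\pm=\frac{3S_\pm}{\pi c},\qquad M_3=\frac{c}{12}(R_+^2+R_-^2),\qquad J_3=\frac c6R_+R_- .
\ee
These definitions acquire content through \eqref{product} and \eqref{dOmega}, which give
\be\label{J3}
J_3=\Big|\frac{\cI}{n_1n_2n_3}\Big|,\qquad R_\pm=\frac{2\pi T_\mp}{|[\Omega_\psi]|}\,.
\ee
Thus the BTZ angular momentum is a function of the conserved charges of the ring. It equals $|J_\psi|$ when $j=Q_i=0$.

The BTZ temperatures and angular velocities are $T_3^\pm=(R_+^2-R_-^2)/(2\pi R_\pm)$ and $\Omega_3^\pm=R_\mp/R_\pm$. By \eqref{J3}, a single rescaling of time relates them to those of the ring:
\be
T_3^\pm=\ell\,T_\pm,\qquad [\Omega_3]=\ell\,|[\Omega_\psi]|,\qquad \ell=\frac{T_-^2-T_+^2}{T_+T_-\,|[\Omega_\psi]|}\,.
\ee
Differentiating $M_3$ and $J_3$, we can write the heat term of \eqref{outerlaw} as
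\be\label{3dlaw}
\ell\,T_+\delta S_+=\delta M_3-\Omega_3^+\,\delta J_3+\frac12T_3^+S_+\,\frac{\delta c}{c}\,.
\ee
For $\delta c=0$ this is the BTZ first law. In \cite{SY} it was obtained at leading order near the EVH point with $G_3$ held fixed. Equation \eqref{3dlaw} holds at any temperature, and \eqref{cBH} shows that $G_3$ is fixed whenever the dipole charges and the cone angles are.

\section{The dual 2d CFT}

We continue to assume $n_1n_2n_3\ne0$. For a BTZ black hole the CFT temperatures describe how the spatial circle is built from the two horizon generators. The same definition makes sense for a ring. Let $\hat\xi_\pm=\xi_\pm/(2\pi T_\pm)$ be the generators with unit surface gravity. Up to an overall sign and a rotation of the S$^2$,
\be
\partial_\psi=\pi T_L(\hat\xi_--\hat\xi_+)+\pi T_R(\hat\xi_-+\hat\xi_+),\qquad T_{L,R}=\frac{T_-\pm T_+}{|[\Omega_\psi]|}\,.
\ee
These are the temperatures obtained from horizon thermodynamics in \cite{CLZ,CZ}. By \eqref{J3}, $R_\pm=\pi(T_L\pm T_R)$. Hence
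\be\label{cardy}
S_\pm=\frac{\pi^2}{3}\,c\,(T_L\pm T_R),\qquad c=\frac{6|n_1n_2n_3|}{\kappa_N\kappa_S}\,,
\ee
which proves \eqref{main2}.

We have $T_R\ge0$ exactly when $S_+\ge S_-$, as is the case for the rings of appendix A. The levels $N_{L,R}=\pi^2cT_{L,R}^2/6$ then satisfy
\be
S_\pm=2\pi\sqrt{\frac{cN_L}{6}}\pm2\pi\sqrt{\frac{cN_R}{6}}\,,
\ee
and their difference is $J_3$:
\be\label{level}
N_L-N_R=\bigg|J_\psi+\frac{1}{n_1n_2n_3}\Big(j^2-\frac14\sum_i(n_iQ_i)^2+\frac12\sum_{i<k}n_iQ_in_kQ_k\Big)\bigg| .
\ee
Neither the mass nor the cone angles appear in \eqref{level}. It has the form of the level matching condition of the MSW theory, in which the momentum is shifted by the zero modes of the U(1) and SU(2) currents \cite{MSW,Larsen05}. For a balanced ring, $c=6|n_1n_2n_3|$ is also the leading MSW central charge. These values therefore hold however thick, hot or distorted the ring is.

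We can now compare the EVH/CFT and Kerr/CFT descriptions. By \eqref{cKerr}, \eqref{cBH} and \eqref{cardy},
\be
c_{\rm BH}=c_\psi=c
\ee
as functions of the dipole charges and the cone angles. The agreement is not confined to the overlap of the two limits, and it does not depend on the order in which they are taken. At fixed $c$, extremal rings have $T_R=0$, and the EVH limit is the corner where both temperatures vanish.

Near that corner $T_{L,R}$ are of the order of the small parameter $\epsilon$ which measures the size of the S$^1$. In \cite{SY} the angle $\psi$ is rescaled to have period $2\pi\epsilon$. This multiplies $c$ by $\epsilon$ and divides $T_{L,R}$ by $\epsilon$, leaving \eqref{cardy} unchanged. With period $2\pi$ the central charge stays finite at fixed $G_5$.

\section{Conclusion}

We have shown that the Cardy formula found for near-EVH dipole rings is an exact consequence of the field equations of U(1)$^3$ supergravity. It holds for all rings with regular outer and inner horizons and three non-zero dipoles. A conserved flux across the region between the horizons fixes the difference of their angular velocities, and a constant pairing of the linear system fixes the product of their areas. The latter proves the formula anticipated in \cite{CR}, with the spin identified as in \eqref{jJ}, and extends it to conical defects and distorted horizons. One central charge governs the non-extremal rings, the extremal rings and the EVH throats.

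For non-extremal rings we have assumed a regular inner horizon, and we have shown that this requires $\cI\neq0$. In Einstein--Maxwell theory the corresponding condition is also sufficient \cite{AH}; we have not proved this here. We have also not constructed the nine-parameter ring or a dual field theory. Our results are statements of classical gravity, which a proposed dual CFT has to reproduce.

\appendix

\section{The singly spinning dipole black ring}

We check the general formulae on the three-dipole ring \cite{Emparan04}, in the parametrisation used in \cite{SY}. The metric and gauge fields are
\begin{align}
ds^2={}&-\frac{y}{xU^{1/3}}\Big[dt+\big(y^{-1}-\eta_3^{-2}\big)\alpha b_4\,d\psi\Big]^2-\frac{\alpha^2x\,G(y)}{y(x-y)^2U^{1/3}}\,d\psi^2\nonumber\\
&+\frac{U^{2/3}}{(x-y)^2}\Big[\cH(x)\Big(\frac{dx^2}{G(x)}-\frac{dy^2}{G(y)}\Big)+\alpha^2G(x)\,d\phi^2\Big],\qquad A_i=\frac{\alpha b_i\,d\phi}{x+q_i},
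\end{align}
where
\be
\begin{gathered}
G(\xi)=-\mu^2(\xi+\eta_1^2)(\xi+\eta_2^2)(\xi-\eta_3^2)(\xi-\eta_4^2),\qquad \cH(\xi)=\xi\prod_i(\xi+q_i),\\
U=\prod_i\frac{y+q_i}{x+q_i},\qquad b_i^2=-G(-q_i),\qquad b_4=\mu\eta_1\eta_2\eta_3\eta_4,\qquad \alpha=\frac{2\sqrt{\cH(\eta_3^2)}}{\mu^2s_{13}s_{23}\,d}\,.
\end{gathered}
\ee
We abbreviate $s_{ab}=\eta_a^2+\eta_b^2$, $d=\eta_4^2-\eta_3^2$ and $\varpi_a^2=\prod_i(q_i-\eta_a^2)$. The parameters obey $\eta_1>\eta_2>0$, $\eta_4>\eta_3>0$ and $q_i>\eta_1^2$. The outer and inner horizons are at $y=-\eta_2^2$ and $y=-\eta_1^2$. The north and south axes are at $x=\eta_4^2$ and $x=\eta_3^2$.

To reach the form \eqref{ansatz}, apply the M\"obius map which sends $(-\eta_2^2,\eta_3^2,\eta_4^2,-\eta_1^2)$ to $(-1/k,-1,1,1/k)$, with $0<k<1$. Denote the images of $x$ and $y$ by $\tilde x$ and $-1/(k\tilde y)$, and set
\be
\cos\theta=\frac{\tilde x+k\tilde y}{1+k\tilde x\tilde y},\qquad \frac rm=\frac{\tilde y+k\tilde x}{1+k\tilde x\tilde y}\,.
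\ee
This is a diffeomorphism of the closed square $[-1,1]^2$. It makes the orbit space metric conformal to $-d\tau^2+d\theta^2$ with $\rho\propto\sin\tau\sin\theta$, and conditions (i)--(iii) hold.

With $G_5=\pi/4$, the quantities computed in \cite{SY} are
\be
\begin{gathered}
S_+=\frac{4\pi\alpha^2b_4\,d\,\varpi_2}{\eta_2\eta_3^2s_{24}},\qquad T_+S_+=\mu^2\alpha^2d\,(\eta_1^2-\eta_2^2),\qquad \Omega^+_\psi=\frac{\eta_2^2\eta_3^2}{\alpha b_4s_{23}},\\
J_\psi=\frac{\mu^2\alpha^3b_4\,d\,s_{13}s_{23}}{\eta_3^4},\qquad n_i=\frac{\alpha b_i\,d}{(q_i+\eta_3^2)(q_i+\eta_4^2)},\qquad
\kappa_N=\frac{s_{14}s_{24}}{s_{13}s_{23}}\sqrt{\frac{\cH(\eta_3^2)}{\cH(\eta_4^2)}}\,,
\end{gathered}
\ee
together with $\kappa_S=1$ and $j=Q_i=0$. The values of $S_-$ and $\Omega^-_\psi$ follow by exchanging $\eta_1$ and $\eta_2$. The central charge in \eqref{main2} becomes
\be\label{cdipole}
c=\frac{48\,\eta_3\eta_4\,\varpi_1\varpi_2\sqrt{\cH(\eta_3^2)}}{\mu^3\,s_{13}^2s_{23}^2\,s_{14}s_{24}}\,.
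\ee
Direct substitution gives $S_+S_-=\frac{2\pi^2}{3}cJ_\psi$ and $[\Omega_\psi]J_\psi=T_+S_+$, in agreement with \eqref{main1}.

At $\eta_1=\eta_2$, equation \eqref{cdipole} is the Kerr/CFT central charge of \cite{SY}. As $\eta_{1,2}\to0$ it tends to $48\,q_1q_2q_3\sqrt{\cH(\eta_3^2)}/(\mu^3\eta_3^7\eta_4^3)$, which is the value of $3/(2G_3)$ found there. In the same limit
\be
\kappa_N^2\to\prod_i\frac{1+q_i/\eta_3^2}{1+q_i/\eta_4^2}>1 .
\ee
The static EVH throat of this family therefore always has a conical excess at one pole, and its central charge is strictly smaller than the MSW value.

\section{Decaying solutions of a Fuchsian system}

We use the following version of the Frobenius method. Consider
\be\label{fuchs}
s\,\partial_s\Psi=\big(B_0(y)+sB_1(s,y)\big)\Psi ,
\ee
with $B_0$ and $B_1$ smooth for $0\le s\le s_0$ and $y$ in a compact interval. Suppose that $B_0(y)$ is symmetric, that its eigenvalues do not depend on $y$, and that the largest one is simple and equal to $2$. Let $e(y)$ be a smooth non-zero eigenvector for this eigenvalue. Then:
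\begin{enumerate}
\item[(a)] There is a solution with $s^{-2}\Psi\to e(y)$ as $s\to0$. The function $s^{-2}\Psi$ and its $y$-derivative are continuous in $(s,y)$ up to $s=0$. For each $y$, every solution which is $O(s^2)$ is a multiple of this one.
\item[(b)] Suppose that \eqref{fuchs} and $\partial_y\Psi=C\Psi$ form a flat system, with $C$ continuous up to $s=0$. If $de/dy=C(0,y)\,e$, then the solution in (a) satisfies both equations.
\end{enumerate}

To prove (a), put $\varphi=s^{-2}\Psi$ and solve the Volterra equation
\be\label{volterra}
\varphi(s)=e+\int_0^s\Big(\frac{s'}{s}\Big)^{2-B_0}B_1(s')\,\varphi(s')\,ds' .
\ee
The matrix $2-B_0$ has constant non-negative eigenvalues and smooth spectral projectors. The kernel and its $y$-derivative are therefore bounded, and the Picard iteration converges uniformly together with its $y$-derivative. The solution is unique among bounded functions.

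Conversely, suppose that $\Psi$ solves \eqref{fuchs} with $\varphi$ bounded. Integrate from $s_1>0$ and let $s_1\to0$. The integral converges, so the boundary term $(s_1/s)^{2-B_0}\varphi(s_1)$ has a limit, and this limit lies in the top eigenspace. Thus $\varphi$ solves \eqref{volterra} with $e$ replaced by a multiple of $e$.

To prove (b), note that by flatness $(\partial_y-C)\Psi$ also solves \eqref{fuchs}. It is $O(s^2)$, with leading coefficient $de/dy-C(0,y)e=0$. By (a) it vanishes.

\end{document}
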